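\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\depth}{\operatorname{depth}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\lcb}{\operatorname{lcb}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}
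\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\ux}{\underline{x}}

\begin{document}
\title{Linear local cohomology bounds and the equality of test ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the test ideal and the finitistic test ideal of an excellent normal local domain of prime characteristic coincide if the anti-canonical algebra is Noetherian on the punctured spectrum. This answers a question of Aberbach and Polstra, and the result extends to triples. We also prove equality for a class of $3$-dimensional rings with no finite generation hypothesis, and we give an analogue in mixed characteristic.
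\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian domain of prime characteristic $p>0$. Following Hochster and Huneke \cite{HH90}, an element $r\in R$ lies in the tight closure $I^*$ of an ideal $I$ if some nonzero $c\in R$ multiplies $r^{p^e}$ into $I^{[p^e]}$ for all $e\gg0$. One multiplier must work for infinitely many containments, and this makes the operation hard to interchange with direct limits. For instance, it does not commute with localization, \cite{BM10}.

Suppose that $(R,\fm,k)$ is local. The injective hull $E=E_R(k)$ is the direct limit of its submodules of finite length. One can form the tight closure $0^*_E$ of zero in $E$ itself, or one can form it in each submodule of finite length and take the union $0^{*,fg}_E$. The annihilators of these two modules are the \emph{test ideal} $\tau(R)$ and the \emph{finitistic test ideal} $\tau_{fg}(R)$. The first is the counterpart of the multiplier ideal, while the second governs tight closure of ideals. When they are equal, weak $F$-regularity of $R$ is equivalent to strong $F$-regularity.

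Aberbach and Polstra proved that $\tau_{fg}(R)=\tau(R)$ for normal Cohen--Macaulay rings which are $\Q$-Gorenstein in codimension $2$ and for which a symbolic power of an anti-canonical ideal has analytic spread at most $2$ away from $\fm$, \cite{AP19}. They asked whether it is enough for the anti-canonical algebra $\bigoplus_{n\geq0}R(-nK_R)$ to be Noetherian away from $\fm$, and what can be said for triples $(R,\Delta,\fa^t)$, \cite[Questions~2 and~3]{AP19}. Our main theorem answers the first question affirmatively and does so for triples.

\begin{Theoremx}\label{A}
Let $(R,\fm,k)$ be an excellent normal local domain of prime characteristic $p>0$ with a dualizing complex, and let $\Delta\geq0$ be a $\Q$-divisor. Suppose that $\bigoplus_{n\geq0}R(-n(K_R+\Delta))$ is Noetherian on the punctured spectrum. Then
\[
0^{(\Delta,\fa^t)*}_{E}=0^{(\Delta,\fa^t)*,fg}_{E}
\]
for every ideal $\fa$ and every real $t\geq0$. In particular, if the anti-canonical algebra of $R$ is Noetherian on the punctured spectrum, then $\tau_{fg}(R)=\tau(R)$.
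\end{Theoremx}

Theorem~\ref{A} makes no assumption on the dimension, depth, or $F$-singularities of $R$ or of its anti-canonical algebra. Besides \cite{AP19}, the earlier work includes the following.
\begin{enumerate}
\item Weakly $F$-regular rings are strongly $F$-regular in dimension at most $3$ by Williams \cite{Wil95}, and when they are $\Q$-Gorenstein on the punctured spectrum by MacCrimmon \cite{Mac96}. See also \cite{AM99, Abe02}.
\item Lyubeznik and Smith equated the two test ideals for $\N$-graded rings and for isolated singularities, \cite{LS99, LS01}.
\item Versions for pairs with $K_R+\Delta$ $\Q$-Cartier are due to Hara--Yoshida and Takagi, \cite{HY03, Tak04}.
\item Rings whose anti-canonical algebra is itself Noetherian were treated by Singh and by Chiecchio--Enescu--Miller--Schwede, see \cite{CEMS18}.
\item Closest to Theorem~\ref{A} is the work of Aberbach, Huneke, and Polstra \cite{AHP23}. They show that a weakly $F$-regular ring is strongly $F$-regular if its anti-canonical algebra is Noetherian on the punctured spectrum. For equality of the two test ideals they also need that algebra to be Cohen--Macaulay on the punctured spectrum, and they point out that their method would have to be modified to remove this assumption.
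\end{enumerate}

Our argument uses finite generation only to produce a nef divisor with certain cohomological properties. Such a divisor can exist when the anti-canonical algebra is not Noetherian even in codimension $2$. Call a $2$-dimensional normal local ring \emph{tree-like} if it is regular or has a resolution whose exceptional divisor has simple normal crossings and whose dual graph is a tree. Rational singularities are tree-like. So are cones over smooth curves of any genus, whose canonical class need not be torsion.

\begin{Theoremx}\label{B}
Let $(R,\fm,k)$ be a complete normal local domain of prime characteristic $p>0$ and dimension $3$. Suppose that $R_P$ is tree-like for every prime $P$ of height $2$. Then $0^{(\Delta,\fa^t)*}_{E}=0^{(\Delta,\fa^t)*,fg}_{E}$ for every triple $(R,\Delta,\fa^t)$. In particular, $\tau_{fg}(R)=\tau(R)$.
\end{Theoremx}

Both theorems come from estimates of the \emph{local cohomology bounds} introduced in \cite{AP19}. These measure how long a Koszul cohomology class survives if it vanishes in local cohomology. In \cite{AP19, AHP23} they are estimated through the annihilators of $\operatorname{Ext}$-modules of symbolic powers. We instead map a divisorial ideal to the complex $\RG(Y,\cO_Y(-nL))$, where $L$ is a nef divisor on a blowup $Y$. By Fujita vanishing, these complexes are Cohen--Macaulay up to a multiplier which does not depend on $n$. Tight closure ignores such a multiplier, and this is why no depth hypothesis is needed.

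The method does not depend on the Frobenius map. Replacing Fujita vanishing with the theorems of Bhatt \cite{Bha20} gives a version of ``weak implies strong'' in mixed characteristic. For $\Q$-Gorenstein rings compare \cite{MS21, CLMST}. Here $R^+$ is the absolute integral closure of $R$.

\begin{Theoremx}\label{C}
Let $(R,\fm,k)$ be a complete normal local domain of mixed characteristic and dimension $d$ whose anti-canonical algebra is Noetherian on the punctured spectrum.
\begin{enumerate}
\item There is a system of parameters $\ux$ with $\lcb_d(\ux;\omega_R\otimes_RR^+)<\infty$.
\item If $R$ is pure in each of its big Cohen--Macaulay algebras, then for every nonzero $c\in R^+$ there is an $n$ such that the map $R\to R^+$, $1\mapsto c^{1/n}$, is pure.
\end{enumerate}
\end{Theoremx}

We do not compare the two test ideals of an arbitrary normal ring: each of our theorems retains a hypothesis on the punctured spectrum.

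Section~\ref{background} collects preliminary material. Section~\ref{koszul} contains the estimate on local cohomology bounds. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{equality}, and Theorem~\ref{C} in Section~\ref{mixed}. We close with some questions in Section~\ref{questions}.

\section{Background and preliminary results}\label{background}

Throughout, $(R,\fm,k)$ is an excellent normal local domain of dimension $d$ with a dualizing complex. We assume that $d\geq2$. If $d\leq1$ then $R$ is regular, torsion-free modules are flat, and the results are immediate.

For a $\Q$-divisor $B$ on $\Spec(R)$, the module $R(B)$ consists of $0$ and the elements $g$ of the fraction field with $\di(g)+B\geq0$. We fix an effective canonical divisor $K_R$ and put $\omega_R=R(K_R)$. Since $R$ is normal, local duality gives $E\cong H^d_\fm(\omega_R)$. The unit ideal has infinite height.

\subsection{Tight closure}
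Suppose that $R$ has characteristic $p>0$, and write $q=p^e$. Let $\Delta\geq0$ be a $\Q$-divisor and put $\Delta_e=\lfloor(q-1)\Delta\rfloor$. For an $R$-module $M$ let
\[
F^e_\Delta(M)=R(\Delta_e)\otimes_RM,
\]
where the tensor product is formed so that $g\otimes r\eta=r^qg\otimes\eta$, and where $R$ acts by ordinary multiplication on the left factor. Write $\eta^q=1\otimes\eta$.

An element $\eta\in M$ belongs to $0^{(\Delta,\fa^t)*}_M$ if there is a nonzero $c\in R$ with $c\,\fa^{\lceil tq\rceil}\eta^q=0$ in $F^e_\Delta(M)$ for all $e\gg0$. This condition is preserved by $R$-linear maps. The module $0^{(\Delta,\fa^t)*,fg}_M$ is the union of the modules $0^{(\Delta,\fa^t)*}_{M'}$ over the finitely generated $M'\subseteq M$. Taking $\Delta=0$ and $\fa=R$ gives $0^*_M$ and $0^{*,fg}_M$, and
\[
\tau(R)=\Ann_R(0^*_E),\qquad\tau_{fg}(R)=\Ann_R(0^{*,fg}_E).
\]
The ideal $\tau_{fg}(R)$ is the test ideal of Hochster and Huneke by \cite[Proposition~8.23]{HH90}. We will use only that the effective divisors $\Delta_e$ differ from $q\Delta$ by a bounded amount, so the other rounding conventions in the literature are covered as well.

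\subsection{Symbolic Rees algebras and analytic spread}
Write $\cR(B)=\bigoplus_{n\geq0}R(nB)$. This algebra is \emph{Noetherian on the punctured spectrum} if $\cR(B)\otimes_RR_P$ is Noetherian for every prime $P\neq\fm$. The following lemma is standard, compare \cite[Section~2.3]{AP19}.

\begin{lemma}\label{spread}
Let $B\geq0$ be a $\Q$-divisor such that $\cR(-B)$ is Noetherian on the punctured spectrum. There is an $r\geq1$ such that $rB$ is integral and the ideal $I=R(-rB)$ has the following property. If $1\leq j\leq d-2$ and $P$ is a prime of height at most $j+1$, then there are integers $l,s\geq1$, elements $f_1,\ldots,f_j\in I^l$, and $y\in R\setminus P$ with
\[
y\,I^{l(s+1)}\subseteq(f_1,\ldots,f_j)I^{ls}.
\]
\end{lemma}

\begin{proof}
Let $P\neq\fm$. A Veronese subalgebra of $\cR(-B)\otimes R_P$ is generated in degree one. So for some $r$ with $rB$ integral, the ideal $I=R(-rB)$ satisfies $I^nR_P=I^{(n)}R_P$ for all $n$. The embedded primes of the ideals $I^n$ form a finite set by \cite{Bro79}, and none is contained in $P$. The equalities therefore hold on a neighborhood of $P$. They persist when $r$ is replaced by a multiple. By quasi-compactness one $r$ works on the whole punctured spectrum.

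Now suppose $\Ht P\leq j+1$, so that $P\neq\fm$. If $\Ht P\leq1$ or $I\not\subseteq P$ then $IR_P$ is principal. Otherwise $\depth(R_P/I^nR_P)\geq1$ for all $n$, and Burch's inequality \cite{Bur72} bounds the analytic spread of $IR_P$ by $\Ht P-1\leq j$. In all cases a power $I^lR_P$ has a reduction generated by $j$ elements of $I^l$. Clearing denominators gives $y$.
\end{proof}

\subsection{Nef divisors and uniform annihilators}
Let $\pi\colon Y\to\Spec(R)$ be projective and birational with $Y$ normal. A line bundle on $Y$ is \emph{nef} if it has nonnegative degree on every curve in the closed fiber. We use two known results.
\begin{itemize}
\item \emph{The negativity lemma}, \cite[Section~2]{BMP23}: if $G$ is a Cartier divisor with $-G$ nef, then $G$ is effective if and only if $\pi_*G$ is effective.
\item \emph{Fujita vanishing}, \cite[Theorem~1.5]{Kee03}: if $\mathcal F$ is coherent and $\mathcal A$ is ample, there is an $m$ such that $H^i(Y,\mathcal F\otimes\mathcal A^m\otimes\cN)=0$ for all $i>0$ and all nef line bundles $\cN$.
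\end{itemize}
The second part of the next lemma is in the spirit of Roberts' annihilators of local cohomology, \cite{Rob76}.

\begin{lemma}\label{uniform}
Let $\pi\colon Y\to\Spec(R)$ be as above.
\begin{enumerate}
\item For each coherent sheaf $\mathcal F$ there is a nonzero $c\in R$ such that $cH^i(Y,\mathcal F\otimes\cN)=0$ for all $i>0$ and all nef line bundles $\cN$.
\item There is a nonzero $c\in R$ such that $cH^i_\fm(\RG(Y,\cN^{-1}))=0$ for all $i<d$ and all nef line bundles $\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\pi$ is the blowup of a nonzero ideal $J\subseteq R$, and $\mathcal A=J\cO_Y$ is ample. Take $m$ as in Fujita vanishing and $0\neq c\in J^m$. Multiplication by $c$ on $\mathcal F\otimes\cN$ factors through $\mathcal F\otimes\mathcal A^m\otimes\cN$. This proves (1).

Let $\omega_R^\bullet$ be the normalized dualizing complex and $\omega_Y^\bullet=\pi^!\omega_R^\bullet$. By local and Grothendieck duality, $H^i_\fm(\RG(Y,\cN^{-1}))$ is the Matlis dual of $H^{-i}(Y,\omega_Y^\bullet\otimes\cN)$. The latter is filtered by subquotients of the modules
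\[
H^{-i-l}(Y,\mathcal H^l(\omega_Y^\bullet)\otimes\cN),
\]
one for each of the finitely many $l$ with $\mathcal H^l(\omega_Y^\bullet)\neq0$. If $l\neq-d$ then $\mathcal H^l(\omega_Y^\bullet)$ vanishes at the generic point, so a nonzero element of $R$ kills it. If $l=-d$ then $-i-l>0$ and (1) applies. The product of these annihilators proves (2).
\end{proof}

\section{Koszul cohomology and local cohomology bounds}\label{koszul}

\subsection{Definitions}
Fix a system of parameters $\ux=x_1,\ldots,x_d$, and write $\ux^a=x_1^a,\ldots,x_d^a$. For a bounded complex of $R$-modules $W$, let $H^i(\ux^a;W)$ be the cohomology of $K^\bullet(\ux^a;R)\otimes_RW$. There are transition maps
\[
\alpha_{a,b}\colon H^i(\ux^a;W)\to H^i(\ux^b;W)\quad(a\leq b),\qquad\alpha_{a,\infty}\colon H^i(\ux^a;W)\to H^i_\fm(W).
\]
On the summand of $K^\bullet(\ux^a;R)$ indexed by $S\subseteq\{1,\ldots,d\}$, the map $\alpha_{a,b}$ is multiplication by $\prod_{i\in S}x_i^{b-a}$. The transition maps commute with the long exact sequences of exact triangles.

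If $M$ is a module then $H^d(\ux^a;M)=M/(\ux^a)M$. As in \cite{AP19}, the \emph{local cohomology bound} $\lcb_d(\ux;M)$ is the least $C\in\N\cup\{\infty\}$ such that $\ker\alpha_{a,\infty}=\ker\alpha_{a,a+C}$ in $H^d(\ux^a;M)$ for every $a$.

\subsection{Bounds up to a multiplier}
We write $W_{\leq j}$ and $W_{\geq j}$ for the canonical truncations of a complex $W$.

\begin{lemma}\label{lift}
If $\zeta\in H^i(\ux^a;W)$ and $\alpha_{a,\infty}(\zeta)=0$, then $\zeta$ lifts to $H^i(\ux^a;W_{\leq i-1})$.
\end{lemma}

\begin{proof}
For the complex $W_{\geq i}$, the map $\alpha_{a,\infty}$ in degree $i$ is the inclusion of $0:_{H^i(W)}(\ux^a)$ into $H^0_\fm(H^i(W))$. Hence $\zeta$ maps to zero in $H^i(\ux^a;W_{\geq i})$.
\end{proof}

\begin{lemma}\label{transition}
Let $W$ be a bounded complex with $H^j(W)=0$ for $j<-1$. Suppose that $c\in R$ and $h\geq1$ satisfy
\[
c\,x_i^h\,H^j(W)=0\qquad\text{for }-1\leq j\leq d-2\text{ and }1\leq i\leq j+2.
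\]
If $\zeta\in H^{d-1}(\ux^a;W)$ and $\alpha_{a,\infty}(\zeta)=0$, then $c^d\alpha_{a,a+dh}(\zeta)=0$.
\end{lemma}

\begin{proof}
Let $-1\leq j\leq d-2$ and $b\geq1$. There is an exact sequence
\[
H^{d-1}(\ux^b;W_{\leq j-1})\to H^{d-1}(\ux^b;W_{\leq j})\to H^{d-1-j}(\ux^b;H^j(W)).
\]
Every subset of $\{1,\ldots,d\}$ with $d-1-j$ elements meets $\{1,\ldots,j+2\}$. So $c\,\alpha_{b,b+h}$ is zero on the right-hand term, already at the level of cochains. Consequently $c\,\alpha_{b,b+h}$ sends each class of $H^{d-1}(\ux^b;W_{\leq j})$ to a class which lifts to $H^{d-1}(\ux^{b+h};W_{\leq j-1})$.

By Lemma~\ref{lift} the class $\zeta$ lifts to $H^{d-1}(\ux^a;W_{\leq d-2})$. Apply the preceding paragraph for $j=d-2,\ldots,-1$. After these $d$ steps we reach $W_{\leq-2}$, which is acyclic.
\end{proof}

All three main theorems rest on the following proposition. The modules in it need not be finitely generated.

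\begin{proposition}\label{bound}
Let $M$ be an $R$-module, $N$ a bounded complex with no cohomology in negative degrees, and $f\colon M\to H^0(N)$ an $R$-linear map. Suppose that $c\in R$ and $h\geq1$ satisfy:
\begin{enumerate}
\item $cH^i_\fm(N)=0$ for $i<d$;
\item $cx_1^h\ker f=0$ and $c\,(x_1^h,x_2^h)\coker f=0$;
\item $c\,(x_1^h,\ldots,x_{j+2}^h)H^j(N)=0$ for $1\leq j\leq d-2$.
\end{enumerate}
If $\xi\in H^d(\ux^a;M)$ and $\alpha_{a,\infty}(\xi)=0$, then $c^{2d+1}\alpha_{a,a+dh}(\xi)=0$. In particular, if $c=1$ then $\lcb_d(\ux;M)\leq dh$.
\end{proposition}

\begin{proof}
We first show that $c^d$ kills the kernel of $\alpha_{a,\infty}$ on $H^d(\ux^a;N)$. Put $\Gamma=\RG_\fm(N)$. The map $\Gamma\to N$ induces isomorphisms on Koszul cohomology and on local cohomology. By Lemma~\ref{lift}, the kernel lies in the image of $H^d(\ux^a;\Gamma_{\leq d-1})$. The complex $\Gamma_{\leq d-1}$ has cohomology only in degrees $0,\ldots,d-1$, and $c$ kills each of these modules by (1). The assertion follows.

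Let $W$ be the cone of $M\to H^0(N)\to N$. Then $H^{-1}(W)=\ker f$, $H^0(W)=\coker f$, and $H^j(W)=H^j(N)$ for $j\geq1$. By (2) and (3), Lemma~\ref{transition} applies to $W$. Consider the exact sequence
\[
H^{d-1}(\ux^a;N)\to H^{d-1}(\ux^a;W)\xrightarrow{\ \partial\ }H^d(\ux^a;M)\to H^d(\ux^a;N)
\]
together with its counterpart for local cohomology. By the first paragraph $c^d\xi=\partial\zeta$ for some $\zeta$. The class $\alpha_{a,\infty}(\zeta)$ maps to zero in $H^d_\fm(M)$, so it comes from $H^{d-1}_\fm(N)$. Thus $\alpha_{a,\infty}(c\zeta)=0$ by (1). Lemma~\ref{transition} gives $c^{d+1}\alpha_{a,a+dh}(\zeta)=0$, and applying $\partial$ finishes the proof.
\end{proof}

\section{Equality of test ideals}\label{equality}

Theorem~\ref{criterion} reduces the equality of test ideals to the existence of a suitable nef model. Theorems~\ref{noetherian} and~\ref{tree} construct such a model under the hypotheses of Theorems~\ref{A} and~\ref{B}. Those two constructions are valid in any characteristic.

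\subsection{A sufficient condition for equality}

\begin{definition}\label{model}
Let $B$ be a $\Q$-divisor on $\Spec(R)$. A \emph{nef model} of $-B$ consists of a projective birational map $\pi\colon Y\to\Spec(R)$ with $Y$ normal, an integer $r\geq1$, and a nef Cartier divisor $L$ with $\pi_*L=-rB$. For $j\geq1$, let $\fb_j$ be the set of $y\in R$ for which there exist $0\neq c\in R$ and $C\geq1$ with
\[
c\,y^{Cn}H^j(Y,\cO_Y(-nL))=0\qquad\text{for all }n\geq1.
\]
By the binomial theorem $\fb_j$ is an ideal. The model is \emph{suitable} if $\Ht\fb_j\geq j+2$ for $1\leq j\leq d-2$.
\end{definition}

\begin{lemma}\label{parameters}
Let $\fb_1,\ldots,\fb_{d-2}$ be ideals with $\Ht\fb_j\geq j+2$. There is a system of parameters $\ux$ with $x_1,x_2\in R(K_R)R(-K_R)$ and $x_1,\ldots,x_{j+2}\in\fb_j$ for each $j$.
\end{lemma}

\begin{proof}
The ideal $R(K_R)R(-K_R)$ has height at least $2$ because $R$ is normal. So the ideals required to contain $x_i$, including $\fm$, intersect in an ideal of height at least $i$. Choose $x_i$ in this intersection outside the minimal primes of $(x_1,\ldots,x_{i-1})$.
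\end{proof}

\begin{theorem}\label{criterion}
Suppose that $R$ has characteristic $p>0$, that $\Delta\geq0$ is a $\Q$-divisor, and that $-(K_R+\Delta)$ has a suitable nef model. There are a system of parameters $\ux$, a nonzero $c\in R$, and an integer $C$ such that for all $a,e\geq1$,
\begin{equation}\label{linear}
c\,\alpha_{a,\,a+Cp^e}(\xi)=0\quad\text{whenever }\xi\in H^d(\ux^a;F^e_\Delta(\omega_R))\text{ and }\alpha_{a,\infty}(\xi)=0.
\end{equation}
Consequently $0^{(\Delta,\fa^t)*}_E=0^{(\Delta,\fa^t)*,fg}_E$ for all $\fa$ and $t$.
\end{theorem}

\begin{proof}
Put $B=K_R+\Delta$, let $(Y,L,r)$ be a suitable nef model of $-B$, and choose $\ux$ by Lemma~\ref{parameters}. Given $q=p^e$, set
\[
n=\lceil q/r\rceil,\qquad M_e=F^e_\Delta(\omega_R),\qquad N_e=\RG(Y,\cO_Y(-nL)).
\]
The negativity lemma, applied to the divisors $\di(g)-nL$, shows that $H^0(N_e)=R(nrB)$. We verify the hypotheses of Proposition~\ref{bound} with a multiplier independent of $e$ and with $h$ a fixed multiple of $q$. Hypothesis (1) is Lemma~\ref{uniform}(2). Hypothesis (3) holds because $x_1,\ldots,x_{j+2}\in\fb_j$ and $n\leq q$.

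For (2), consider the map
\[
\mu\colon M_e\to R(qK_R+\Delta_e),\qquad g\otimes w\mapsto gw^q.
\]
Let $i\in\{1,2\}$ and write $x_i=\sum_s\lambda_sw_s$ with $\lambda_s\in R(-K_R)$ and $w_s\in\omega_R$. Define
\[
\nu\colon R(qK_R+\Delta_e)\to M_e,\qquad g\mapsto\sum_sg\lambda_s^q\otimes w_s.
\]
Then $\mu\nu$ is multiplication by $x_i^q$. So is $\nu\mu$, since $\lambda_sw\in R$ for $w\in\omega_R$ and hence
\[
\nu\mu(g\otimes w)=\sum_sg(\lambda_sw)^q\otimes w_s=g\otimes x_iw=x_i^qg\otimes w.
\]
The divisors
\[
G_e=qK_R+\Delta_e-nrB=(q-nr)B+(\Delta_e-q\Delta)
\]
have bounded coefficients and are supported on a fixed divisor. Choose a nonzero $c_0\in R$ with $-\di(c_0)\leq G_e\leq\di(c_0)$ for all $e$. Multiplication by $c_0$ maps each of $R(qK_R+\Delta_e)$ and $R(nrB)$ into the other. Therefore $f=c_0\mu\colon M_e\to H^0(N_e)$ has kernel killed by $x_i^q$ and cokernel killed by $c_0^2x_i^q$ for $i=1,2$. Proposition~\ref{bound} now gives \eqref{linear}.

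For the last assertion write $E=\varinjlim E_b$, where $E_b=\omega_R/(\ux^b)\omega_R$. The functor $F^e_\Delta$ is right exact and commutes with direct limits, so
\[
F^e_\Delta(E_b)=H^d(\ux^{bq};M_e),\qquad F^e_\Delta(E)=H^d_\fm(M_e).
\]
It takes the map $E_b\to E_{b+C}$ to $\alpha_{bq,\,bq+Cq}$. Let $\eta\in0^{(\Delta,\fa^t)*}_E$ be the image of $u\in E_b$, and let $u'$ be the image of $u$ in $E_{b+C}$. There is a nonzero $c'$ such that $c'\fa^{\lceil tq\rceil}u^q$ is contained in $\ker\alpha_{bq,\infty}$ for all $e\gg0$. By \eqref{linear},
\[
cc'\fa^{\lceil tq\rceil}(u')^q=0\quad\text{in }F^e_\Delta(E_{b+C})\text{ for all }e\gg0.
\]
Thus $u'\in0^{(\Delta,\fa^t)*}_{E_{b+C}}$. It follows that $\eta\in0^{(\Delta,\fa^t)*}_{E'}$, where $E'\subseteq E$ is the image of $E_{b+C}$, a module of finite length. The opposite containment always holds.
\end{proof}

\subsection{Noetherian anti-canonical algebras}
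The Koszul complex in the next proof is the one familiar from proofs of the Brian\c con--Skoda theorem, as in \cite{Lip94}.

\begin{theorem}\label{noetherian}
Let $B\geq0$ be a $\Q$-divisor such that $\cR(-B)$ is Noetherian on the punctured spectrum. Then $-B$ has a suitable nef model.
\end{theorem}

\begin{proof}
Take $r$ and $I=R(-rB)$ as in Lemma~\ref{spread}. Let $Y$ be the normalized blowup of $I$, and define $L$ by $\cO_Y(L)=I\cO_Y$. Then $L$ is ample and $\pi_*L=-rB$.

Fix $1\leq j\leq d-2$ and a prime $P$ of height at most $j+1$. Take $l,s,f_1,\ldots,f_j$ and $y\notin P$ as in Lemma~\ref{spread}. It is enough to show that $y\in\fb_j$. Since $I\cO_Y$ is invertible,
\begin{equation}\label{base}
y\,\cO_Y(lL)\subseteq(f_1,\ldots,f_j)\cO_Y.
\end{equation}
In other words, $y$ lies in the ideal sheaf cut out by the sections $f_i$ of $\cO_Y(lL)$. So for $m\geq1$, the element $y^{jm}$ lies in the ideal sheaf cut out by the sections $f_i^m$ of $\cO_Y(lmL)$.

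Let $\cK$ be the Koszul complex of these sections, twisted so that it reads
\[
0\to\cO_Y(-lmL)\to\cO_Y^{\oplus j}\to\cO_Y(lmL)^{\oplus\binom j2}\to\cdots\to\cO_Y((j-1)lmL)\to0
\]
in degrees $0,\ldots,j$. Its $j+1$ cohomology sheaves are killed by $y^{jm}$, and so its hypercohomology is killed by $y^{j(j+1)m}$. Let $\cK'$ be the subcomplex formed by the terms of positive degree. There is an exact sequence
\[
H^j(Y,\cK)\to H^j(Y,\cO_Y(-lmL))\to H^{j+1}(Y,\cK').
\]
The right-hand term is filtered by subquotients of the modules $H^{j+1-i}(Y,\cK^i)$ with $1\leq i\leq j$. Each is a direct sum of higher cohomology modules of nef line bundles. By Lemma~\ref{uniform}(1) they are killed by a nonzero $c\in R$ independent of $m$. Hence
\[
c^jy^{j(j+1)m}H^j(Y,\cO_Y(-lmL))=0\qquad\text{for all }m\geq1.
\]
Finally, let $n\geq1$, put $m=\lceil n/l\rceil\leq n$, and fix $0\neq g\in I$. Multiplication by $g^l$ on $\cO_Y(-nL)$ factors through the inclusion $\cO_Y(-nL)\subseteq\cO_Y(-lmL)$. So $g^lc^jy^{j(j+1)n}$ kills $H^j(Y,\cO_Y(-nL))$, and $y\in\fb_j$.
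\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Apply Theorem~\ref{noetherian} to $B=K_R+\Delta$, and then Theorem~\ref{criterion}.
\end{proof}

\begin{corollary}
Let $R$ be an $F$-finite normal local domain whose anti-canonical algebra is Noetherian on the punctured spectrum. Then $\tau_{fg}(R)R_P=\tau_{fg}(R_P)$ for every prime $P$, and $\tau_{fg}(R)\widehat R=\tau_{fg}(\widehat R)$.
\end{corollary}

\begin{proof}
The hypothesis passes to $R_P$ and to $\widehat R$. By Theorem~\ref{A} we may replace $\tau_{fg}$ with $\tau$, which commutes with localization and completion in $F$-finite reduced rings by \cite{LS01}.
\end{proof}

A normal local ring is of \emph{KLT type} if some boundary makes it a KLT pair. The singularity at the closed point is arbitrary in the next corollary.

\begin{corollary}
The equality $\tau_{fg}(R)=\tau(R)$ holds in each of the following cases.
\begin{enumerate}
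\item $R$ is a $4$-dimensional normal local domain, essentially of finite type over an $F$-finite field of characteristic $p>5$, and of KLT type at every non-maximal prime.
\item $R$ is a local ring of a general reduction to prime characteristic of a normal complex variety $X$ which is of KLT type outside a finite set.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1) the anti-canonical algebra is Noetherian at the primes of height $3$ by \cite[Corollary~1.12]{DW19}. In case (2) it is finitely generated over the KLT type locus $X^\circ$ by \cite{BCHM10}. So there is a small projective birational map $X'\to X^\circ$ with $X'$ normal and $-K_{X'}$ relatively ample. This property spreads out to a general reduction, where it again gives finite generation outside a finite set. Theorem~\ref{A} applies in both cases.
\end{proof}

\subsection{Rings of dimension three}
The dual graph of a resolution has a vertex for each exceptional curve and an edge for each point where two of them meet. The space of functions used below is borrowed from the theory of model functions in non-archimedean geometry, \cite{Gub98}.

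\begin{theorem}\label{tree}
Suppose that $R$ is complete, that $d=3$, and that $R_P$ is tree-like for every prime $P$ of height $2$. Then $-B$ has a suitable nef model for every $\Q$-divisor $B$.
\end{theorem}

\begin{proof}
Let $U$ be the punctured spectrum and $\Sigma\subseteq U$ its finite set of singular points. For $P\in\Sigma$, the given resolution of $R_P$ is the blowup of a $PR_P$-primary ideal. These blowups glue to a resolution $V\to U$. Let $G=\bigcup_aG_a$ be its reduced exceptional divisor, with irreducible components $G_a$. The intersection form on the $G_a$ is negative definite, \cite[Lemma~14.1]{Lip69}. So there is a $\Q$-divisor $L_V$ on $V$ which pushes forward to $-B$ and has degree zero on each $G_a$. Fix a nonzero $z\in\fm$ outside the primes in $\Sigma$.

An \emph{extension} of $V$ is a normal projective birational $Y\to\Spec(R)$ which restricts to $V$ over $U$, and for which $J\cO_Y$ is an ample line bundle for some ideal $J\subseteq R$ with $V(J)\cap U\subseteq\Sigma$. Extensions exist by the construction of $V$. Call an ideal sheaf or a divisor \emph{vertical} if it is trivial away from the closed fiber. The normalized blowup of a vertical ideal $\fc$ on an extension is again an extension, as one sees from the ideal $H^0(Y,J^m\fc)$ for $m\gg0$. On any extension, we write $F$ and $F_a$ for the reduced closures of $G$ and $G_a$.

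\begin{claim}\label{flat}
On some extension $Y$, the divisor $L_V$ extends to a $\Q$-Cartier divisor $L$ which has degree zero on every curve in the closed fiber of $F$.
\end{claim}

\begin{proof}[Proof of claim]
Extend the line bundle of an integral multiple of $L_V$ to a fractional ideal sheaf $\mathcal I$ on an extension $Y$. Blowing up the vertical ideal $\mathcal I\cdot(\cO_Y:\mathcal I)$ makes $\mathcal I$ invertible. So we may fix $Y$ and a $\Q$-Cartier extension $L_0$ of $L_V$.

Let $\cV_a$ be the set of real valuations $v$ of the function field of $G_a$ which are nonnegative on the image of $R$ and satisfy $v(z)=1$. Put $\cV=\bigsqcup_a\cV_a$. Each $v\in\cV$ has a center in the closed fiber of $Y$, and assigns a value $v(\fc)\in[0,\infty]$ to each ideal sheaf $\fc$. Let $\mathcal P$ be the $\Q$-vector space of functions on $\cV$ spanned by the functions $v\mapsto v(\fc)$ with $\fc$ vertical.

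A vertical ideal contains a power of $z$, so the functions in $\mathcal P$ are bounded. The ideal $(J,z)\cO_Y$ shows that $\mathcal P$ contains the rational constants. Products and sums of ideals give sums and minima of functions, and it follows that $\mathcal P$ is closed under $\min$ and $\max$. After blowing up the ideals involved, a function in $\mathcal P$ is represented by a vertical $\Q$-Cartier divisor.

\emph{Step 1: correction on one component.} Fix $a$. By \cite{Lip78} there is a projective resolution $F'_a\to F_a$ which is an isomorphism over the regular curve $G_a$. If $G_a$ lies over $P$, then $F_a'$ is a regular fibered surface over the normalization of $R/P$, which is a complete discrete valuation ring. Its closed fiber is connected, so the kernel of the intersection form on vertical divisors is spanned by $\di(z)$. Since $L_0$ has degree zero on $G_a$, there is a vertical $\Q$-divisor $Z_a$ on $F'_a$ such that $L_0+Z_a$ is numerically trivial there.

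Every vertical divisor on $F'_a$ is a difference of two vertical divisors which are globally generated over $F_a$. After multiplication by a power of $z$, the pushforward of the sheaf of such a divisor is a vertical ideal on $F_a$. Its preimage in $\cO_Y$ is a vertical ideal on $Y$. Hence there is a $\varphi_a\in\mathcal P$ whose restriction to $\cV_a$ is the function defined by $Z_a$.

\emph{Step 2: each $\varphi\in\mathcal P$ is constant near a closed point $y\in G$.} Let $\mathcal I_y$ be the ideal of the closure of $y$ in $Y$. We show that $\varphi$ takes a constant rational value on the set of $v$ with $v(\mathcal I_y)$ sufficiently large. We may assume that $\varphi(v)=v(\fc)$ with $\fc$ vertical.

The closure of $y$ is the spectrum of a $1$-dimensional complete local domain. So there are integers $l\geq1$ and $m\geq0$ such that $\fc^l$ and $(z^m)$ have the same integral closure in this domain. Put $\fd=\fc^l+(z^m)$. At the closed point of the closure of $y$ we then have, for some $s$,
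\[
\fd^{s+1}\subseteq\fc^l\fd^s+\mathcal I_y\qquad\text{and}\qquad\fd^{s+1}\subseteq z^m\fd^s+\mathcal I_y.
\]
If $v(\mathcal I_y)>m(s+1)$, then $v$ is centered at that point. Since $v(\fd)\leq m$, the two containments give $v(\fc^l)=v(\fd)=m$.

\emph{Step 3: $\varphi_a$ can be made constant on $\cV_b$ for each $b\neq a$.} Here we use the hypothesis on the dual graphs. Let $G''$ be a connected component of $\bigcup_{b\neq a}G_b$, and let $G'$ be the union of the remaining components of $G$, including $G_a$. Because there are no cycles, $G'\cap G''$ is empty or is a single point $y$. Write $\cV=\cV'\sqcup\cV''$ accordingly, and let $\mathcal I'$ and $\mathcal I''$ be the ideals of the closures of $G'$ and $G''$.

The ideal $\mathcal I'+\mathcal I''$ contains a power of $z$ in the first case and a power of $z\mathcal I_y$ in the second. On $\cV''$ we have $v(\mathcal I'')=\infty$. Thus on $\cV''$ the values $v(\mathcal I')$ are bounded in the first case, while in the second case $v(\mathcal I_y)$ is large whenever $v(\mathcal I')$ is large. By Step 2, in either case there are $m\in\N$ and $\kappa\in\Q$ such that $\varphi_a(v)=\kappa$ for all $v\in\cV''$ with $v(\mathcal I')>m$. Choose an integer $T\geq\sup|\varphi_a-\kappa|$ and put
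\[
\psi(v)=T\bigl(m+1-v(\mathcal I'+(z^{m+1}))\bigr).
\]
Then $\psi\in\mathcal P$, $\psi=0$ on $\cV'$, and $\psi\geq|\varphi_a-\kappa|$ on $\cV''$. The function
\[
\varphi_a-\max\{-\psi,\min\{\psi,\varphi_a-\kappa\}\}\in\mathcal P
\]
equals $\varphi_a$ on $\cV'$ and equals $\kappa$ on $\cV''$. Making this replacement for each $G''$ in turn completes the step.

Now pass to an extension on which $\sum_a\varphi_a$ is represented by a vertical $\Q$-Cartier divisor $Z$, and put $L=L_0+Z$. On a normal surface dominating both $F'_b$ and the new closure of $G_b$, the divisor $L$ pulls back to $L_0+Z_b$ plus a multiple of $\di(z)$. This is numerically trivial, which proves the claim.
\end{proof}

Take $Y$ and $L$ as in Claim~\ref{flat}, and replace $L$ by a multiple so that it is Cartier and $\pi_*L=-rB$. Write $J\cO_Y=\cO_Y(H)$. After replacing $J$ by a power, $H+L$ and $H-L$ are ample. On $Y\setminus F$ the ideal $J\cO_Y$ is vertical, so it contains $z^m$ there for some $m$.

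Put $\fd=J+(z^m)$, an ideal containing a power of $\fm$. Let $Y'\to Y$ be the normalized blowup of $\fd\cO_Y$, and write $\fd\cO_{Y'}=\cO_{Y'}(A)$. We use the same letters for divisors and their pullbacks. The divisor $A$ is globally generated, and $A-H$ is effective and supported over $F$.

Let $\Gamma$ be an integral curve in the closed fiber of $Y'$. If $\Gamma$ maps into $F$, then $L\cdot\Gamma=0$ and so $(A\pm L)\cdot\Gamma\geq0$. If it does not, then $(A\pm L)\cdot\Gamma\geq(H\pm L)\cdot\Gamma\geq0$. Therefore $A+L$ and $A-L$ are both nef. In particular $L'=A+L$ defines a nef model of $-B$.

For $y\in\fd$, multiplication by $y^{2n}$ on $\cO_{Y'}(-nL')$ factors through the nef line bundle
\[
\cO_{Y'}(2nA-nL')=\cO_{Y'}(n(A-L)).
\]
By Lemma~\ref{uniform}(1) there is a nonzero $c$ with $cy^{2n}H^1(Y',\cO_{Y'}(-nL'))=0$ for all $n$. Hence $\fd\subseteq\fb_1$, and the model is suitable.
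\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Apply Theorem~\ref{tree} to $B=K_R+\Delta$, and then Theorem~\ref{criterion}.
\end{proof}

\section{Mixed characteristic}\label{mixed}

\subsection{Background on absolute integral closures}
In this section $R$ is complete of mixed characteristic $(0,p)$, and big Cohen--Macaulay algebras are balanced. A hat denotes derived $p$-adic completion. On a complex of $p$-torsion-free modules it is computed term by term. It does not change Koszul cohomology on a system of parameters, nor local cohomology at $\fm$. We need the following results of Bhatt \cite[Sections~3--5]{Bha20}, see also \cite[Sections~2 and~3]{BMP23}.

\begin{theorem}[Bhatt]\label{bhatt}
The algebra $\widehat{R^+}$ is big Cohen--Macaulay. Let $Y\to\Spec(R)$ be a projective, surjective, generically finite map with $Y$ integral, let $Y^+$ be the absolute integral closure of $Y$, and let $\cL$ be the pullback to $Y^+$ of an ample line bundle. Then:
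\begin{enumerate}
\item the natural map $\widehat{R^+}\to\widehat{\RG}(Y^+,\cO_{Y^+})$ is an isomorphism;
\item $\widehat{\RG}(Y^+,\cL^a)$ has no cohomology in positive degrees for $a\geq0$;
\item $H^i_\fm(\RG(Y^+,\cL^{-1}))=0$ for $i<d$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are usually stated modulo $p$. The form above follows by the derived Nakayama lemma.

\subsection{Finiteness of the local cohomology bound}

\begin{proof}[Proof of Theorem~\ref{C}]
(1) Take $r,I,Y,L$ as in the proof of Theorem~\ref{noetherian}, with $B=K_R$. Adjoining $r$th roots of local equations of $L$ gives a normal finite cover of $Y$ on which $L/r$ is an ample Cartier divisor. Let $\cL=\cO_{Y^+}(L/r)$ and put
\[
N=\widehat{\RG}(Y^+,\cL^{-1}).
\]
This complex is represented by a completed \v Cech complex, so it is bounded and lives in nonnegative degrees. We verify the hypotheses of Proposition~\ref{bound} with $c=1$. Hypothesis (1) is Theorem~\ref{bhatt}(3).

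Fix $1\leq j\leq d-2$ and a prime $P$ of height at most $j+1$, and take $f_1,\ldots,f_j\in I^l$ and $y\notin P$ satisfying \eqref{base}. The elements $f_i^{1/rl}\in R^+$ are sections of $\cL$, and the ideal sheaf they cut out contains $y$. So $y$ kills the cohomology sheaves of their Koszul complex
\[
\cK\colon\qquad0\to\cL^{-1}\to\cO_{Y^+}^{\oplus j}\to\cdots\to\cL^{j-1}\to0,
\]
placed in degrees $0,\ldots,j$. Hence a power of $y$ kills the cohomology of $\widehat{\RG}(Y^+,\cK)$. If $\cK'$ is the subcomplex of terms of positive degree, then $\widehat{\RG}(Y^+,\cK')$ has no cohomology in degree $j+1$ by Theorem~\ref{bhatt}(2). It follows that a power of $y$ kills $H^j(N)$. Thus $\fb_j=\Ann_RH^j(N)$ has height at least $j+2$. Choosing $\ux$ by Lemma~\ref{parameters} gives hypothesis (3) with $h=1$.

If $\lambda\in R(-K_R)$ then $\lambda^r\in I$, so $\lambda$ is a section of $\cL$. If $w\in\omega_R$ then $w^rI\subseteq R$, so $w$ is a section of $\cL^{-1}$. We obtain a multiplication map $f\colon\omega_R\otimes\widehat{R^+}\to H^0(N)$. By Theorem~\ref{bhatt}(1), each $\lambda\in R(-K_R)$ defines a map $H^0(N)\to\widehat{R^+}$. For $i=1,2$ write $x_i=\sum_s\lambda_sw_s$ as before, and put $\nu(g)=\sum_sw_s\otimes\lambda_sg$. Both $f\nu$ and $\nu f$ are multiplication by $x_i$, which gives hypothesis (2).

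Therefore $\lcb_d(\ux;\omega_R\otimes\widehat{R^+})\leq d$. The same bound holds for $\omega_R\otimes R^+$, because the two modules agree modulo each ideal $(\ux^a)$.

(2) We use a construction due to Gabber. Suppose that none of the maps $1\mapsto c^{1/n}$ is pure. Purity of a map from $R$ can be tested by tensoring with $E$. So a socle generator $\eta\in E$ satisfies $\eta\otimes c^{1/n}=0$ in $E\otimes R^+$ for every $n$. By (1) there are a single $b$ and a lift $u\in E_b=\omega_R/(\ux^b)\omega_R$ of $\eta$ such that $u\otimes c^{1/n}=0$ in $E_b\otimes R^+$ for every $n$.

Put $T=\prod_{n\geq1}\widehat{R^+}$ and $\gamma=(c^{1/n})_n\in T$. Since $E_b$ is finitely presented, $u\otimes\gamma=0$ in $E_b\otimes T$. Hence $\eta\otimes1=0$ in $E\otimes T[1/\gamma]$, and $R\to T[1/\gamma]$ is not pure.

On the other hand, every system of parameters is a possibly improper regular sequence on $T[1/\gamma]$. If $\fm T[1/\gamma]$ were the unit ideal, then for some $m$ we would have $c^{m/n}\in\fm\widehat{R^+}\cap R^+=\fm R^+$ for all $n$. A real valuation which is nonnegative on $R^+$ and positive on $\fm$ rules this out. So $T[1/\gamma]$ is a big Cohen--Macaulay algebra, contrary to the hypothesis.
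\end{proof}

We obtain a mixed characteristic counterpart of Williams' theorem.

\begin{corollary}
Let $R$ be a complete normal local domain of mixed characteristic and dimension $3$ which is pure in each of its big Cohen--Macaulay algebras. For every nonzero $c\in R^+$ there is an $n$ such that $R\to R^+$, $1\mapsto c^{1/n}$, is pure.
\end{corollary}

\begin{proof}
The ring $R$ is Cohen--Macaulay, and $H^d_\fm(R)$ injects into the top local cohomology of each big Cohen--Macaulay algebra. Such a ring is pseudo-rational by \cite[Section~3]{MS21}, and so are its localizations by \cite[Section~4]{LT81}. At a prime of height $2$ the divisor class group is therefore finite, \cite[Proposition~17.1]{Lip69}. Thus the anti-canonical algebra is Noetherian on the punctured spectrum, and Theorem~\ref{C} applies.
\end{proof}

\section{Questions}\label{questions}

Theorems~\ref{noetherian} and~\ref{tree} produce suitable nef models by different means. The following would contain a purely numerical criterion for the equality of test ideals.

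\begin{question}
Suppose that $-B$ has a nef model $(Y,L,r)$ which is maximal, in the sense that $L/r\geq L'/r'$ on a common blowup for every nef model $(Y',L',r')$ of $-B$. Is it suitable?
\end{question}

The proof of Theorem~\ref{C} needs a line bundle with many sections, whereas the divisor built in Theorem~\ref{tree} is only known to be nef.

\begin{question}
Does Theorem~\ref{C}(1) hold for $3$-dimensional complete normal local domains of mixed characteristic which are tree-like in codimension $2$?
\end{question}

\end{document}
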